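\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[totalheight=22 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\lt{\langle}
\def\gt{\rangle}
\def\wotimes{\mathbin{\widehat{\otimes}}}
\def\Fl{{\mathscr F}\!\ell}
\def\HT{{\rm HT}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GSp}{GSp}

\title{On the locality of the affinoid perfectoid property}
\author{Claude}
\date{Autonomous unpublished manuscript}

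\begin{document}

\begin{abstract}
We prove that, under a valuative condition, the property of being affinoid perfectoid over an affinoid base is local on the Berkovich spectrum of the base. For Shimura varieties of Hodge type we deduce that the Hodge--Tate period map pulls back \emph{every} affinoid open subset of the flag variety to an affinoid perfectoid space. The same holds for every affinoid at finite level. In the opposite direction, we construct a tower of finite \'etale covers of the closed disc whose tilde-limit is affinoid perfectoid, but in which the global functions of finite level are not dense. Hence Conjecture 2.24 of Scholze's survey on perfectoid spaces is false, and its intended consequence for inverse limits fails already for smooth curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The basic theorems on perfectoid spaces concern affinoid perfectoid open subsets, and these subsets are hard to recognize. In \cite[\S 2.2]{Sch13} Scholze proposed two conjectures that would remove this difficulty. Conjecture 2.16 says that an affinoid algebra is perfectoid if its spectrum has a rational cover with perfectoid rings of functions. It would imply that an \'etale map of affinoid rigid spaces pulls back affinoid perfectoid spaces to affinoid perfectoid spaces \cite[Corollary 2.18]{Sch13}. Conjecture 2.24 is the variant in which the algebra is uniform and its localizations are replaced by their uniform completions. It was made for the sake of the following consequence \cite[Proposition 2.26]{Sch13}.
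\begin{itemize}
\item[$(*)$] If a perfectoid space $X_\infty$ is the tilde-limit of affinoid rigid spaces $X_n$, then $X_\infty$ is affinoid perfectoid and $\varinjlim \cO(X_n)$ has dense image in $\cO(X_\infty)$.
\end{itemize}
Here being a tilde-limit, written $X_\infty \sim \varprojlim X_n$, means that $|X_\infty| = \varprojlim |X_n|$ and that the density holds locally.

Buzzard and Verberkmoes \cite{BV} refuted Conjecture 2.16 with a ring that is neither uniform nor sheafy. They proved it for stably uniform rings of characteristic $p$, and they raised the question of what remains true in characteristic zero. Their example has no bearing on $(*)$. The lack of a locality principle also shows in the applications. For the Hodge--Tate period map $\pi_\HT$ one knows a \emph{basis} of affinoids of the flag variety with affinoid perfectoid preimage, and one has to work within this basis (see \cite{Sch15}, \cite{CS}, and the ``very good affinoids'' of \cite{BP}).

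In this work we show that locality holds for the covers that we call \emph{wide}, those in which the closure of each point lies in a single member. For rigid spaces these are the covers by neighbourhoods in the Berkovich topology. Let $Y$ be a perfectoid space over $\Spa(A,A^+)$ that satisfies the existence part of the valuative criterion. Theorem \ref{thm:main} says that if $Y$ is affinoid perfectoid over the members of a wide cover, then $Y$ is affinoid perfectoid. It follows that Conjecture 2.16 holds for sheafy rings and wide covers, in any characteristic (Corollary \ref{cor:rings}), and that the statement on \'etale maps holds unconditionally (Proposition \ref{prop:etale}). It also follows that for Shimura varieties of Hodge type $\pi_\HT^{-1}(V)$ is affinoid perfectoid for every affinoid $V$ (Theorem \ref{thm:shimura}). On the other hand, we show that $(*)$, and with it Conjecture 2.24, is false. It fails for a finite \'etale tower over the closed disc whose limit is even affinoid perfectoid (Theorem \ref{thm:tower}).

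Let us describe the main ideas. The essential case of Theorem \ref{thm:main} is a cover $\{|T| \le 2\} \cup \{|T| \ge 1\}$. We must split a function on the overlap into functions on the two pieces, with almost no loss of norm. We split it alternately along $|T| = 2$ inside one piece and along $|T| = 1$ inside the other, as in Schwarz's alternating method. A weight $|T|^s$ makes the process converge. In a perfectoid ring $s$ can be taken arbitrarily small, and then so is the loss. For the counterexample we repeatedly extract approximate $p$-power roots of functions whose critical points move back and forth between two residue discs. The tower becomes perfectoid outside each of the two discs. Meanwhile its rings of power-bounded functions stay free over one another, so that a singularity of the reduction created at the first step is never repaired.

The paper is organized in the following way. Section \ref{sec:prelim} recalls the results on perfectoid rings that we use and introduces wide covers. Section \ref{sec:locality} contains the locality theorem and its first consequences. In Section \ref{sec:examples} we treat Shimura varieties and construct the tower. We end with some questions that our results leave open.

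\section{Perfectoid spaces and wide covers} \label{sec:prelim}

Throughout, $(A,A^+)$ is a complete Tate Huber pair in which $p$ is topologically nilpotent, $\pi \in A$ is a topologically nilpotent unit, and $X = \Spa(A,A^+)$. We do not suppose that $A$ is sheafy. Points of rank one are normalized by $|\pi| = 1/2$, and $\|f\|$ denotes the supremum of $|f|$ over the points of rank one of the space on which $f$ is given. Rigid spaces are adic spaces locally of finite type over a non-Archimedean field of residue characteristic $p$.

\subsection{Perfectoid rings}

A complete Tate ring $R$ is \emph{perfectoid} if it is uniform and has a topologically nilpotent unit $\varpi$ such that $\varpi^p$ divides $p$ in $R^\circ$ and Frobenius is surjective on $R^\circ/\varpi^p$. Frobenius is then surjective on $R^\circ/p$.

\begin{thm} \label{thm:recall}
Let $W = \Spa(R,R^+)$ with $R$ perfectoid.
\begin{enumerate}
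\item The ring $R$ is sheafy. Its rational localizations and its finite \'etale algebras are perfectoid.
\item For the analytic topology and for the v-topology, $H^0(W,\cO^+) = R^+$ and $H^i(W,\cO^+)$ is almost zero for $i > 0$.
\item For every unit $u \in R$ there is a unit $t \in R^\flat$ with $\|t^\sharp/u - 1\| < 1$.
\item Every integral $R^+$-algebra has a universal map to an integral perfectoid ring.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) and (2) see \cite{Sch12}, \cite{KL} and \cite[\S\S 3, 6, 8]{Sch17}. Part (3) is the approximation lemma applied to a unit, see \cite[Corollary 6.7]{Sch12} and \cite[Lemma 2.3.1]{CeS}. Part (4) is \cite[Theorem 10.11]{BS}.
\end{proof}

\begin{cor} \label{cor:split}
Let $W$ be affinoid perfectoid over $A$, let $W = W_1 \cup W_2$ be a rational cover, and let $\lambda > 1$. Every $g \in \cO(W_1 \cap W_2)$ can be written as $g = g_1 + g_2$ with $g_i \in \cO(W_i)$ and $\|g_i\| \le \lambda \|g\|$.
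\end{cor}
\begin{proof}
Applying Theorem \ref{thm:recall}(3) to $\pi$, we find units on $W$ of constant absolute value $2^s$ for every $s \in \Z[1/p]$. So we may suppose that $\lambda^{-1} < \|g\| < 1$. Then the class of $g$ in $H^1(W,\cO^+)$ vanishes by Theorem \ref{thm:recall}(2), and the Mayer--Vietoris sequence gives $g_i \in \cO^+(W_i)$.
\end{proof}

A \emph{simple Laurent subset} of $X$ is a subset $U$ of the form $\{|f| \le 1\}$ or $\{|f| \ge 1\}$. We attach to it the element $u = Z - f$, respectively $u = 1 - fZ$, of $A\lt Z \gt$. For a complete Tate $A$-algebra $R$ we write $R_U$ for the corresponding rational localization. Every rational localization is a composite of simple Laurent ones. As in \cite{KL} and \cite{BK}, we compute with these localizations through their two-term Koszul complexes.

\begin{lemma} \label{lemma:koszul}
If $R$ is uniform, or if $R$ is an affinoid algebra over a field, then the sequence
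\[ 0 \to R\lt Z \gt \xrightarrow{\ u\ } R\lt Z \gt \to R_U \to 0 \]
is exact.
\end{lemma}
\begin{proof}
We must see that $u$ is injective with closed image. For affinoid algebras see \cite[\S 4.1]{BK}. If $R$ is uniform, its topology is given by $\|\cdot\|$. Over each point of rank one the Gauss norm is multiplicative and takes the value $\max(1,|f|)$ on $u$. Hence $\|uh\| \ge \|h\|$ for all $h$.
\end{proof}

A \emph{perfectoid space over $X$} is a perfectoid space $Y$ with a continuous map from $(A,A^+)$ to $(\cO(Y),\cO^+(Y))$. We write $Y_U$ for the preimage of an open subset $U \subset X$. If $U$ is rational, then $Y_U$ is a perfectoid space over $\Spa(\cO(U),\cO^+(U))$. If moreover $Y$ is affinoid perfectoid, then $Y_U$ is rational in $Y$.

\begin{defn} \label{defn:complete}
A perfectoid space $Y$ over $X$ is \emph{complete over $X$} if the following holds for every perfectoid field $L$ and every open bounded valuation subring $L^+$: given a map $\Spa(L,L^+) \to X$, every lift to $Y$ of its restriction to $\Spa(L,L^\circ)$ extends to a lift on $\Spa(L,L^+)$. We use the same definition over a rigid space.
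\end{defn}

This property is local on $X$. An affinoid perfectoid space $Y = \Spa(B,B^+)$ is complete over $X$ if and only if it contains every continuous valuation of $B$ whose restriction to $A$ lies in $X$. To see this, take for $L$ the completed residue field of the valuation.

\subsection{Wide covers}

The points of rank one of $X$, with the topology of pointwise convergence, form the Berkovich spectrum $\cM(A)$, a compact Hausdorff space. Passing to the maximal generization gives a continuous map $r: X \to \cM(A)$, and $r^{-1}(x)$ is the closure of $x$ in $X$.

\begin{defn} \label{defn:wide}
An open cover of $X$, or of a rigid space, is \emph{wide} if the closure of every point is contained in one of its members.
\end{defn}

Wide covers pull back to wide covers. Let $f_1,\ldots,f_n \in A$. A \emph{box} in these functions is a subset
\[ \{ a_j \le |f_j| \le b_j \text{ for all } j \} \subset X, \qquad a_j \in \{0\} \cup 2^\Q, \quad b_j \in 2^\Q. \]
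Here an inequality such as $|f| \le 2^{-k/m}$ stands for $|f^m| \le |\pi^k|$. Boxes are rational subsets. We call the intervals $[a_j,b_j]$ the \emph{sides} of the box.

\begin{lemma} \label{lemma:boxes}
\begin{enumerate}
\item If $Q \subset X$ is quasi-compact and disjoint from $r^{-1}(x)$, then some box contains $r^{-1}(x)$ and is disjoint from $Q$.
\item For every wide cover of $X$ there are $f_1,\ldots,f_n \in A$ and $\eta > 0$ such that every box in the $f_j$ with sides shorter than $\eta$ lies in a member of the cover.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the set $r(Q)$ is compact and misses $x$. It therefore misses a neighbourhood
\[ N(x,F,\delta) = \{ y \in \cM(A) : \big| |f(y)| - |f(x)| \big| < \delta \text{ for all } f \in F \} \]
with $F \subset A$ finite. Take a box in $F$ whose sides are small neighbourhoods of the numbers $|f(x)|$ in $[0,\infty)$.

For (2) apply the same argument to the complements of the members. For each $x$ we get $F_x$ and $\delta_x$ such that $r^{-1} N(x,F_x,2\delta_x)$ lies in a member. Finitely many of the sets $N(x,F_x,\delta_x)$ cover $\cM(A)$. Take the union of their $F_x$ and the minimum of their $\delta_x$.
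\end{proof}

The proof also shows that a wide cover of $X$ has a finite wide refinement by boxes. The next lemma is a form of Temkin's description of germs by their reductions \cite{Tem}. We include the short argument.

\begin{lemma} \label{lemma:germ}
Let $V$ and $S'$ be affinoid open subsets of a rigid space $S$. Let $x \in V$ be a point of rank one whose closure $F$ in $S$ is contained in $S'$. Then there is a rational subset $W$ of $S'$ with $F \cap V \subset W \subset V$.
\end{lemma}
\begin{proof}
As $F \subset S'$, a point of $F$ is determined by its valuation ring in the completed residue field $\mathcal H(x)$. Let $g_1,\ldots,g_m \in \cO(V)$ be the images of the variables under a surjection from a Tate algebra. A point $z \in F$ lies in $V$ if and only if its valuation ring contains all the $g_i(x)$, because such a ring defines a specialization of $x$ in $V$.

Choose $a_0,\ldots,a_m \in \cO(S')$ and $N$ such that $|g_i - a_i/a_0| < 1$ and $|\pi^N| < |a_0|$ at $x$. The rational subset
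\[ W_0 = \{ |a_1|,\ldots,|a_m|,|\pi^N| \le |a_0| \} \subset S' \]
then satisfies $W_0 \cap F = V \cap F$. The set $W_0 \setminus V$ is closed in $W_0$, hence quasi-compact, and it misses $F$. We obtain $W$ by intersecting $W_0$ with the box given by Lemma \ref{lemma:boxes}(1).
\end{proof}

\section{The locality theorem} \label{sec:locality}

This section has three parts. We first give a criterion for gluing two affinoid perfectoid spaces. We then verify it for overlapping Laurent covers and deduce the main theorem. Finally we specialize to rigid bases.

\subsection{A gluing criterion}

\begin{prop} \label{prop:criterion}
Let $X = X_1 \cup X_2$ be a cover by simple Laurent subsets, and let $Y$ be a perfectoid space complete over $X$. Suppose that $Y_i = Y_{X_i}$ is affinoid perfectoid for $i = 1,2$. Put $B_i = \cO(Y_i)$ and $B_{12} = \cO(Y_1 \cap Y_2)$, and suppose the following.
\begin{itemize}
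\item[(C)] For all $g \in B_{12}$ and $\lambda > 1$ there are $h_i \in B_i$ with $g = h_1 + h_2$ and $\|h_i\| \le \lambda\|g\|$.
\end{itemize}
Then $Y$ is affinoid perfectoid.
\end{prop}
\begin{proof}
Put $B = \cO(Y)$. We have a strictly exact sequence
\begin{equation} \label{eq:MV}
0 \to B \to B_1 \oplus B_2 \to B_{12} \to 0.
\end{equation}
The ring $B$ is complete for the power-multiplicative norm $\|\cdot\|$. So it is uniform and $B^\circ$ is its unit ball. Applying (C) to a difference $g_1 - g_2$ gives an approximate gluing statement:
\begin{equation} \label{eq:glue}
\text{for } g_i \in B_i \text{ and } \lambda > 1 \text{ there is } g \in B \text{ with } \|g - g_i\| \le \lambda \|g_1 - g_2\| \text{ for } i = 1,2.
\end{equation}

We first construct units of $B$ with absolute value close to $1$. Choose $t_i \in B_i^\flat$ with $\|t_i^\sharp/\pi - 1\| < 1$, and for $m \ge 1$ put $g_i = (t_i^{1/p^m})^\sharp$. On $Y_1 \cap Y_2$ we have $\|(g_1/g_2)^{p^m} - 1\| < 1$. The residue characteristic is $p$, so also $\|g_1/g_2 - 1\| < 1$. By \eqref{eq:glue} there is $\varpi_m \in B$ with $|\varpi_m| = 2^{-1/p^m}$ at every point of rank one. It is a topologically nilpotent unit.

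Next fix $\lambda > 1$ such that $\theta = \lambda^p \|p\| < 1$. Given $f \in B^\circ$, choose $g_i \in B_i^\circ$ with $g_i^p \equiv f$ modulo $p$. Then $\|g_1 - g_2\|^p \le \|p\|$, so \eqref{eq:glue} gives $g \in B^\circ$ with $\|g^p - f\| \le \theta$. For large $m$ we have $\theta \le \|\varpi_m\|^p$. Then $\varpi_m^p$ divides $p$ and Frobenius is surjective on $B^\circ/\varpi_m^p$. Thus $B$ is perfectoid.

It remains to identify $Y$ with a spectrum of $B$. Since \eqref{eq:MV} is strictly exact, it stays exact when each term $R$ is replaced by $R\lt Z \gt$. All its terms are uniform. Lemma \ref{lemma:koszul} and the snake lemma therefore show that it stays exact after localization at $X_1$. The localized sequence is
\[ 0 \to B_{X_1} \to B_1 \oplus B_{12} \to B_{12} \to 0, \]
and its last map is the identity, up to sign, on the second summand. Hence $B_{X_1} \to B_1$ is bijective, and it is an isomorphism by the open mapping theorem. In the same way $B_{X_2} \cong B_2$.

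Let $B^+$ be the smallest ring of integral elements containing the image of $A^+$. The part of $\Spa(B,B^+)$ over $X_i$ consists of the continuous valuations of $B_{X_i} = B_i$ that restrict to a point of $X_i$. By completeness this is $Y_i$. So $Y \to \Spa(B,B^+)$ is an isomorphism over $X_1$ and over $X_2$.
\end{proof}

\subsection{Gluing along wide covers}

The next proposition is the key step.

\begin{prop} \label{prop:overlap}
Let $Y$ be a perfectoid space complete over $X$, let $T \in A$, and let $a < b$ be elements of $2^\Q$. If $Y$ is affinoid perfectoid over $\{|T| \le b\}$ and over $\{|T| \ge a\}$, then $Y$ is affinoid perfectoid.
\end{prop}
\begin{proof}
Replacing $T$ by some $\pi^k T^m$ and then decreasing $b$, we may suppose that $a = 1$ and $b = 2$. We indicate subsets of $Y$ by the condition imposed on $|T|$. Thus $Y_1 = Y_{\le 2}$, $Y_2 = Y_{\ge 1}$ and $Y_1 \cap Y_2 = Y_{[1,2]}$. We have to verify (C).

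Fix $\ell \ge 1$ with $|T| \le 2^\ell$ on $Y$, and let $s = p^{-m}$ for some $m \ge 0$. The function $T$ is a unit on $Y_2$. Theorem \ref{thm:recall}(3) then gives a unit $\tau \in B_2$ with $|\tau| = |T|^s$ at all points of rank one.

Let $g \in B_{12}$. Apply Corollary \ref{cor:split}, with $\lambda = 2^{s/4}$, to the cover $Y_2 = Y_{[1,2]} \cup Y_{\ge 2}$ and to the restriction of $\tau^{-1} g$ to $Y_{=2}$. This restriction has norm at most $2^{-s}\|g\|$. We get $\alpha \in \cO(Y_{[1,2]})$ and $\beta \in \cO(Y_{\ge 2})$ with
\[ \tau^{-1} g = \alpha + \beta \ \text{ on } Y_{=2}, \qquad \|\alpha\|, \|\beta\| \le 2^{-3s/4}\|g\|. \]
The functions $g - \tau\alpha$ and $\tau\beta$ agree on $Y_{=2}$, so they glue to an element $h_2 \in B_2$.

On $Y_{=1}$ we have $|\tau| = 1$, so there $\tau\alpha$ has norm at most $2^{-3s/4}\|g\|$. Apply Corollary \ref{cor:split} again, with the same $\lambda$, to the cover $Y_1 = Y_{\le 1} \cup Y_{[1,2]}$. We get $\gamma \in \cO(Y_{\le 1})$ and $g' \in \cO(Y_{[1,2]})$ with
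\[ \tau\alpha = \gamma + g' \ \text{ on } Y_{=1}, \qquad \|\gamma\|, \|g'\| \le 2^{-s/2}\|g\|. \]
The functions $\gamma$ and $\tau\alpha - g'$ glue to an element $h_1 \in B_1$. Altogether, on $Y_{[1,2]}$,
\[ g = h_1 + h_2 + g', \qquad \|h_i\| \le 2^{s\ell}\|g\|, \qquad \|g'\| \le 2^{-s/2}\|g\|. \]

Repeat the construction with $g'$ in place of $g$, and so on. The successive $h_i$ tend to zero, so their series converge. By the ultrametric inequality we obtain (C) with the constant $2^{s\ell}$. As $s$ is arbitrarily small, Proposition \ref{prop:criterion} applies.
\end{proof}

We pass to arbitrary wide covers by attaching boxes one coordinate at a time, as in the classical arguments of Cousin, Oka and Cartan.

\begin{thm} \label{thm:main}
Let $Y$ be a perfectoid space complete over $X = \Spa(A,A^+)$. If $Y_U$ is affinoid perfectoid for every member $U$ of a wide cover of $X$, then $Y$ is affinoid perfectoid.
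\end{thm}
\begin{proof}
Choose $f_1,\ldots,f_n$ and $\eta$ as in Lemma \ref{lemma:boxes}(2). We show by induction on $k$ that $Y_W$ is affinoid perfectoid for every box $W$ whose last $n - k$ sides are shorter than $\eta$. For $k = 0$ the box lies in a member $U$, and $Y_W$ is rational in $Y_U$.

Let $k \ge 1$. Write the $k$-th side of $W$ as a union of intervals $I_1,\ldots,I_N$ shorter than $\eta$, ordered from left to right, with consecutive ones overlapping in an interval of positive length. Let $W(I)$ be the box obtained from $W$ by replacing its $k$-th side by $I$. By the induction hypothesis $Y$ is affinoid perfectoid over each $W(I_j)$. Apply Proposition \ref{prop:overlap} with $T = f_k$ over the bases $W(I_1 \cup \cdots \cup I_j)$, for $j = 2,\ldots,N$ in turn. This shows that $Y_W$ is affinoid perfectoid.

Since $X$ is itself a box, the case $k = n$ proves the theorem.
\end{proof}

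\begin{cor} \label{cor:rings}
Let $\{U_i\}$ be a finite wide cover of $X$ by rational subsets such that all $\cO(U_i)$ are perfectoid. Then $B = \check H^0(\{U_i\},\cO)$ is perfectoid. In particular $A$ is perfectoid as soon as $A \to B$ is bijective, for example if $A$ is sheafy.
\end{cor}
\begin{proof}
The spaces $\Spa(\cO(U_i),\cO^+(U_i))$ glue to a perfectoid space that is complete over $X$ and has $B$ as its ring of functions. Apply Theorem \ref{thm:main} and the open mapping theorem.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} is false for covers that are not wide, by a variant of the example in \cite[\S 9.1]{SW}. Let $A = K\lt x^{1/p^\infty}, y^{1/p^\infty} \gt$ over a perfectoid field $K$, with $A^+ = A^\circ$. Cover $X$ by the three rational subsets on which $|x|$, $|y|$ or $|\pi|$ is the largest of the three. Over them take the continuous valuations of $A\lt x^{-1} \gt$, of $A\lt y^{-1} \gt$ and of the zero ring. These glue to a perfectoid space $Y$ complete over $X$. We have $\cO(Y) = A$, but $Y$ has no point over the origin. So $Y$ is not affinoid.
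\end{rmk}

\subsection{Perfectoid spaces over rigid spaces}

\begin{prop} \label{prop:rigid}
Let $Y$ be a perfectoid space complete over a rigid space $S$. Suppose that $S$ has a wide cover by affinoids with affinoid perfectoid preimage. Then every affinoid open subset $V \subset S$ has affinoid perfectoid preimage.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:germ}, $V$ has a wide cover by rational subsets of members of the given cover. Their preimages are affinoid perfectoid, so Theorem \ref{thm:main} applies over $V$.
\end{proof}

We can now prove \cite[Corollary 2.18]{Sch13} for rigid spaces, together with the expected description of the ring of functions. To identify this ring we use the method of \cite{BK}: the Tate--\v{C}ech complex of an affinoid algebra stays exact under derived base change, and Koszul complexes compute the terms of the result.

\begin{prop} \label{prop:etale}
Let $V = \Spa(E,E^\circ) \to S = \Spa(D,D^\circ)$ be an \'etale map of affinoid rigid spaces, and let $D \to R$ be a continuous map to a perfectoid ring. Then $E \wotimes_D R$ is perfectoid.
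\end{prop}
\begin{proof}
Call a map of affinoids \emph{elementary} if it is a composite of rational embeddings and finite \'etale maps. By \cite[Theorem 5.4.6]{Duc}, every point $x \in \cM(E)$ has an affinoid neighbourhood that is an affinoid domain in a space \'etale over $\cM(D)$ in the sense of Berkovich. Such a space is locally finite \'etale over its base. Hence some box around the closure of $x$ is open in an affinoid that is elementary over $S$. By Lemmas \ref{lemma:germ} and \ref{lemma:boxes}, $V$ has a finite wide cover by rational subsets $W_i$ that are elementary over $S$. Their intersections are elementary too.

For elementary $W$ the ring $\cO(W) \wotimes_D R$ is perfectoid, by Theorem \ref{thm:recall}(1). The $W_i$ pull back to a wide rational cover of the spectrum of $E \wotimes_D R$, with these rings of functions. Let $C^\bullet$ be the alternating \v{C}ech complex of the $W_i$. By Corollary \ref{cor:rings} it is enough to show that
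\begin{equation} \label{eq:H0}
E \wotimes_D R \to H^0(C^\bullet \wotimes_D R)
\end{equation}
is bijective.

Choose a resolution $F_\bullet \to R$ by Banach modules of the form $c_0(I,D)$. We claim that $\cO(W) \wotimes_D F_\bullet$ is a resolution of $\cO(W) \wotimes_D R$ for every elementary $W$. By induction it suffices to treat one finite \'etale map or one simple Laurent subset. In the first case $\cO(W)$ is finite projective over $D$ and the claim is clear. In the second case $u$ is injective with closed image on every term of the exact complex $F_\bullet\lt Z \gt \to R\lt Z \gt \to 0$, by Lemma \ref{lemma:koszul} applied to $D$ and to $R$. So the complex stays exact modulo $u$, which is the claim.

By Tate's acyclicity theorem and the open mapping theorem, $E \wotimes_D F_j \to C^\bullet \wotimes_D F_j$ is a quasi-isomorphism for each $j$. Since $C^\bullet$ is bounded, we get quasi-isomorphisms of complexes of abelian groups
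\[ E \wotimes_D F_\bullet \to {\rm Tot}(C^\bullet \wotimes_D F_\bullet) \to C^\bullet \wotimes_D R. \]
Thus $E \wotimes_D F_0$ maps continuously onto the Banach space $H^0(C^\bullet \wotimes_D R)$, and the kernel is the image of $E \wotimes_D F_1$. This image is therefore closed, so the quotient by it is $E \wotimes_D R$. Hence \eqref{eq:H0} is bijective.
\end{proof}

\section{Examples and applications} \label{sec:examples}

In this section $C$ is a complete algebraically closed extension of $\Q_p$, with residue field $\kappa$.

\subsection{The Hodge--Tate period map}

We first recall what is known. Fix a sufficiently small tame level, and let $\cS_m$ be the minimally compactified Siegel variety of genus $g$ and level $\Gamma(p^m)$ over $C$. Let $\Fl$ be the Lagrangian Grassmannian. It has $2^g$ standard charts, indexed by $J$, each identified with the space of symmetric matrices. The unit polydiscs $\Fl_J$ of these charts cover $\Fl$.

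\begin{thm}[Scholze] \label{thm:scholze}
There are a perfectoid space $\cS_\infty \sim \varprojlim \cS_m$ and a $\GSp_{2g}(\Q_p)$-equivariant map $\cS_\infty \to \Fl$. The preimage of each $\Fl_J$ is affinoid perfectoid, and it is the preimage of an affinoid open subset of $\cS_m$ for all large $m$.
\end{thm}
\begin{proof}
See \cite[Theorems 3.3.18 and 4.1.1]{Sch15}.
\end{proof}

Consider a Shimura datum of Hodge type with group $G$, an embedding in a Siegel datum, and compatible small tame levels. Let $\cZ_m$ be the minimal compactification over $C$ at level $G(\Q_p) \cap \Gamma(p^m)$. The map $\cZ_m \to \cS_m$ is finite. The limit $\cZ_\infty$ of the diamonds $\cZ_m^\diamondsuit$ is a perfectoid space. More precisely, if an affinoid perfectoid open subset of $\cS_\infty$ is the preimage of an affinoid at finite level, then its preimage in $\cZ_\infty$ is affinoid perfectoid. This is a consequence of Theorem \ref{thm:recall}(4), see \cite[Lemma 5.10]{HJ}. The map $\cZ_\infty \to \Fl$ factors through the flag variety of the datum, a closed subvariety $\Fl_G \subset \Fl$ (see \cite[\S 2]{CS} and \cite[\S 4.4]{BP}). This gives the Hodge--Tate period map $\pi_\HT: \cZ_\infty \to \Fl_G$.

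\begin{thm} \label{thm:shimura}
\begin{enumerate}
\item For every affinoid open subset $V \subset \Fl_G$, the space $\pi_\HT^{-1}(V)$ is affinoid perfectoid.
\item For every $m$, the preimage in $\cZ_\infty$ of every affinoid open subset of $\cZ_m$ is affinoid perfectoid.
\end{enumerate}
\end{thm}
\begin{proof}
For a perfectoid field $L$ over $C$ we have $\cZ_\infty(L,L^+) = \varprojlim \cZ_m(L,L^+)$. This set does not depend on $L^+ \supset \cO_C$, because the $\cZ_m$ are proper. So $\cZ_\infty$ is complete over the separated spaces $\Fl_G$ and $\cZ_m$. In the same way $\cS_\infty$ is complete over $\cS_m$.

As in \cite{HJ}, we enlarge the $\Fl_J$ by means of the group action. Let $\Fl'_J$ be the polydisc of radius $|p|^{-1}$ in the chart $J$. It contains the closure of $\Fl_J$, so the $\Fl'_J$ form a wide cover. A diagonal element of $\GSp_{2g}(\Q_p)$ acts on the chart as multiplication by $p^{-1}$ and carries $\Fl_J$ to $\Fl'_J$. Hence Theorem \ref{thm:scholze} holds for $\Fl'_J$ as well, and the preimage of $\Fl'_J$ in $\cZ_\infty$ is affinoid perfectoid. Proposition \ref{prop:rigid}, applied to the affinoids $\Fl'_J \cap \Fl_G$, gives (1).

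For (2) we may increase $m$, since the transition maps are finite. Then the preimage of $\Fl'_J$ in $\cS_\infty$ is the preimage of an affinoid $V_J \subset \cS_m$. We check that the $V_J$ form a wide cover. Let $x \in \cS_m$ have rank one. Lift it to a point $\tilde x \in \cS_\infty$ of rank one, and choose $J$ such that $\tilde x$ maps to $\Fl_J$. Let $z$ be a specialization of $x$. Its valuation ring extends to the completed residue field of $\tilde x$, so by completeness $z$ lifts to a specialization of $\tilde x$. This lift maps to the closure of $\Fl_J$, and therefore $z \in V_J$. Now pull the $V_J$ back to $\cZ_m$ and apply Proposition \ref{prop:rigid}.
\end{proof}

\begin{cor}
Let $\Omega \subset \Fl_G$ be the analytification of any affine Zariski open subset defined over $C$. Then $H^i(\pi_\HT^{-1}(\Omega),\cO) = 0$ for all $i > 0$.
\end{cor}
\begin{proof}
Exhaust $\Omega$ by affinoids, each a Weierstrass subset of the next. Their preimages are affinoid perfectoid and the restriction maps have dense image. The claim follows from Theorem \ref{thm:recall}(2) and the topological Mittag-Leffler lemma.
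\end{proof}

\subsection{A tower over the closed disc}

The rest of this section is devoted to the following counterexample to $(*)$.

\begin{thm} \label{thm:tower}
There is a tower $\cdots \to X_2 \to X_1 \to X_0$ of connected finite \'etale covers of the closed unit disc $X_0$ over $C$ with the following properties.
\begin{enumerate}
\item The disc is the union of two simple Laurent subsets $U_0$ and $U_1$, such that the completion of $\varinjlim_n \cO(U_a \times_{X_0} X_n)$ for the supremum norm is perfectoid for $a = 0,1$. In particular the tower has a perfectoid tilde-limit $X_\infty$.
\item The space $X_\infty$ is affinoid perfectoid.
\item The completion $A_\infty$ of $\varinjlim_n \cO(X_n)$ for the supremum norm is not perfectoid.
\end{enumerate}
Consequently $\varinjlim_n \cO(X_n)$ is not dense in $\cO(X_\infty)$, and \cite[Conjecture 2.24]{Sch13} is false.
\end{thm}

In the terminology of \cite{QY}, this tower is perfectoid and diamondian affinoid perfectoid, but it is not an affinoid perfectoid tower.

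\begin{notation}
Fix $\varpi \in C$ with $\varpi^2 = p$, and put $\theta = |\varpi|$. Let $P(w) = w^p + \varpi w$, and let $P_k$ be its $k$-th iterate. Since $P'(w) = \varpi(1 + \varpi w^{p-1})$, we have
\begin{equation} \label{eq:Pk}
P_k \equiv w^{p^k} \bmod \varpi, \qquad P_k' \in \varpi^k (1 + \varpi\,\cO_C[w]).
\end{equation}
Let $R^\circ$ be the $p$-adic completion of $\bigcup_k \cO_C\lt w_k \gt$, where $w_k = P(w_{k+1})$. The ring $R = R^\circ[1/p]$ is perfectoid, because $w_k \equiv w_{k+1}^p$ modulo $\varpi$. The monomials in $w_1, w_2, \ldots$ with all exponents less than $p$ form an orthonormal basis of $R$ over $C\lt w_0 \gt$.

Let $S$ be the coordinate of $X_0$ and put $T = S/\varpi$. The subsets
\[ U_a = \{ |T - a| \ge 1 \}, \qquad a \in \{0,1\}, \]
cover $X_0$, and on $U_a$ we have $|T - a| = \max(1,|T|)$. This cover is not wide. We write $U_{a,n}$ and $U_{01,n}$ for the preimages in $X_n$ of $U_a$ and $U_0 \cap U_1$. We write $\partial$ for the extension of $d/dT$ to finite \'etale covers of $X_0$, and a bar for reduction modulo the maximal ideal of $\cO_C$. Finally, $a_n \in \{0,1\}$ is the parity of $n$.
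\end{notation}

The tower will be given by $X_n = \Spa(\cA_n[1/p],\cA_n)$, where
\[ \cA_0 = \cO_C\lt S \gt, \qquad \cA_{n+1} = \cA_n[y]/(P_{k_n}(y) - f_n), \]
for suitable $f_n \in \cA_n$ and integers $k_n \ge 1$. Each $\cA_{n+1}$ is free over $\cA_n$, with a basis containing $1$. By \eqref{eq:Pk} it is \'etale over $\cA_n$ after inverting $p$. Put $d_n = k_0 + \cdots + k_{n-1}$.

\begin{defn} \label{defn:admissible}
The pair $(\cA_n,f_n)$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(a)] The ring $\bar\cA_n$ is a $\kappa[S]$-subalgebra of $\kappa[S^{1/p^\infty}]$ with fraction field $\kappa(S^{1/p^{d_n}})$. Moreover $\bar f_n = S^{\beta_n}$, where $p^{d_n}\beta_n$ is a positive integer prime to $p$.
\item[(b)] There are $c_n \in C^\times$ and a power $q_n > 1$ of $p$ such that
\[ \partial f_n = c_n \big( (T - a_n)^{q_n} + \rho_n \big), \qquad |\rho_n| \le \theta \max(1,|T|)^{q_n} \ \text{ on } X_n. \]
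\end{itemize}
\end{defn}

We start with $f_0 = S^{p+1}$, which is admissible with $q_0 = p$ and $\rho_0 = 0$.

Admissibility has three consequences. First, $\bar\cA_n$ is a domain. So the norm defined by the lattice $\cA_n$ is multiplicative, $X_n$ is connected, and $\cA_n = \cO(X_n)^\circ$. Second, $\bar\cA_n$ is finite over $\kappa[\bar f_n]$. So $w_0 \mapsto f_n$ makes $\cA_n$ integral over $\cO_C\lt w_0 \gt$, by \cite[Theorem 6.3.5/1]{BGR}. Third, $\partial f_n$ has no zeros on $U_{a_n,n}$. So $f_n$ is an \'etale map from $U_{a_n,n}$ to the unit disc.

The next proposition moves the critical points from one residue disc of $T$ to the other.

\begin{prop} \label{prop:step}
Let $(\cA_n,f_n)$ be admissible. For every sufficiently large $k_n$ there is $f_{n+1} \in \cA_{n+1}$ such that $(\cA_{n+1},f_{n+1})$ is admissible.
\end{prop}
\begin{proof}
We abbreviate $k = k_n$, $a = a_n$, $a' = a_{n+1}$ and $q = q_n$. The element $S^{\beta_n}$ is not a $p$-th power in $\kappa(S^{1/p^{d_n}})$, so $y^{p^k} - S^{\beta_n}$ is irreducible over this field. Hence $\bar y \mapsto S^{\beta_n/p^k}$ embeds $\bar\cA_{n+1}$ in $\kappa[S^{1/p^\infty}]$, with fraction field $\kappa(S^{1/p^{d_{n+1}}})$.

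Put $c = c_n \varpi^{-k}$, and suppose that $k$ is so large that $|c| \ge \theta^{-1}$. From $\partial y = \partial f_n / P_k'(y)$ and \eqref{eq:Pk} we get
\[ \partial y = c \big( (T - a)^q + \rho \big), \qquad |\rho| \le \theta \max(1,|T|)^q. \]
Choose a power $q' > q$ of $p$ so large that $M = q' - q$ satisfies $|\varpi^{M-1} c| < 1$. Put $\sigma = (a' - a)^{q'} = \pm 1$ and
\[ f_{n+1} = \varpi^M \big( (T - a)^M y - c\sigma T \big) = (S - a\varpi)^M y - \varpi^{M-1} c \sigma S. \]
This element lies in $\cA_{n+1}$ and reduces to $S^{\beta_{n+1}}$, where $\beta_{n+1} = M + \beta_n/p^k$. The integer $p^{d_{n+1}}\beta_{n+1} = p^{d_{n+1}} M + p^{d_n}\beta_n$ is prime to $p$. This proves (a).

Differentiating, we find
\[ \partial f_{n+1} = \varpi^M c \Big( (T - a)^{q'} - \sigma + (T - a)^M \rho + c^{-1} M (T - a)^{M-1} y \Big). \]
As $q'$ is a power of $p$, we have $(T - a)^{q'} - \sigma \equiv (T - a')^{q'}$ modulo $p\,\Z[T]$. The difference of these two polynomials is bounded by $\theta \max(1,|T|)^{q'}$, and so are the last two terms in the bracket. This proves (b), with $c_{n+1} = \varpi^M c$ and $q_{n+1} = q'$.
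\end{proof}

We impose two more conditions on $k_n$. For an inverse limit $Z$ of finite \'etale covers $Z_j$ of $X_0$, regarded as a diamond, put $H(Z) = H^1_v(Z,\cO^+/p)$. Then the map $\varinjlim H(Z_j) \to H(Z)$ is an almost isomorphism. Indeed, pull back to $Z$ and to the $Z_j$ the \v{C}ech nerve of the pro-finite \'etale cover $\Spa(R,R^\circ) \to X_0$ given by $S \mapsto w_0$. All the terms are affinoid perfectoid. So these nerves almost compute $H$, and the sections of $\cO^+/p$ on their terms almost commute with the limit over $j$.

When $X_i$ has been constructed, we fix a sequence $(g_{ij})_{j \ge 0}$ generating the $\cO_C$-module $\cO^+(U_{01,i})/p$. Such a sequence exists because, for a reduced affinoid over the algebraically closed field $C$, the ring $\cO^+$ is topologically of finite type over $\cO_C$ \cite[\S 6.4]{BGR}. Let $\delta(g_{ij}) \in H(X_i)$ be the image of $g_{ij}$ under the Mayer--Vietoris boundary map.

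\begin{prop} \label{prop:large}
Let $(\cA_n,f_n)$ be admissible. For every sufficiently large $k_n$:
\begin{itemize}
\item[(i)] every element of $\cO^+(U_{a_n,n})$ is a $p$-th power modulo $\varpi$ in $\cO^+(U_{a_n,n+1})$;
\item[(ii)] for $i,j \le n$, the image of $\delta(g_{ij})$ in $H(X_{n+1})$ is killed by $p^{1/(n+1)}$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Put $E = \cO(U_{a_n,n})$. Since $f_n$ is \'etale on $U_{a_n,n}$, the ring $E \wotimes_{C\lt w_0 \gt} R$ is perfectoid by Proposition \ref{prop:etale}. The orthonormal basis of $R$ shows that the rings $E_k = E[y]/(P_k(y) - f_n)$ are closed subalgebras of it, with dense union. In particular their supremum norms are the induced ones. Hence each element of $E^\circ$ is a $p$-th power modulo $\varpi$ in $E_k^\circ$ for large $k$. For fixed $k$ the elements with this property form an open $\cO_C$-subalgebra of $E^\circ$. As $E^\circ$ is topologically of finite type, one $k$ works for all elements.

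(ii) Let $Z_k \to X_n$ be the cover defined by $P_k(y) = f_n$, and let $Z = \varprojlim Z_k$. For an affinoid perfectoid space $\Spa(L,L^+)$ over $C$, the maps to $Z$ are the $\cO_C$-algebra maps
\[ \cA_n \otimes_{\cO_C\lt w_0 \gt} R^\circ \to L^+. \]
The source is integral over $R^\circ$. By Theorem \ref{thm:recall}(4), $Z$ is therefore represented by an affinoid perfectoid space. So $H(Z)$ is almost zero, and hence so is $\varinjlim H(Z_k)$. This gives (ii), which concerns finitely many classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We build the tower inductively, choosing each $k_n$ large enough for Propositions \ref{prop:step} and \ref{prop:large}.

(1) Let $B_a$ be the completion in the statement. It is uniform, and $B_a^\circ/\varpi = \varinjlim \cO^+(U_{a,n})/\varpi$. Since $a_n = a$ for infinitely many $n$, Proposition \ref{prop:large}(i) shows that Frobenius is surjective on this ring. So $B_a$ is perfectoid. Its localization to $U_0 \cap U_1$ is uniform, and the functions of finite level are dense in it. This localization is therefore the completion $B_{01}$ of $\varinjlim \cO(U_{01,n})$, for both values of $a$. The spaces $\Spa(B_a,B_a^\circ)$ thus glue to a perfectoid space $X_\infty \sim \varprojlim X_n$.

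(2) The rings $\cO^+(U_{a,n})$ are integral over $\cO^+(U_a)$, so $X_\infty$ is complete over $X_0$. The $g_{ij}$ generate $B_{01}^\circ/p$, and their classes in $H(X_\infty)$ are almost zero by Proposition \ref{prop:large}(ii). By the Mayer--Vietoris sequence and Theorem \ref{thm:recall}(2), the map $B_0^\circ \oplus B_1^\circ \to B_{01}^\circ/p$ is almost surjective. So for every rational $0 < \epsilon < 1$, each $g \in B_{01}$ can be written as
\[ g = h_0 + h_1 + g', \qquad h_a \in B_a, \quad \|h_a\| \le |p|^{-\epsilon}\|g\|, \quad \|g'\| \le |p|^{1-\epsilon}\|g\|. \]
Iterating gives condition (C), and Proposition \ref{prop:criterion} shows that $X_\infty$ is affinoid perfectoid.

(3) The reduction of $A_\infty^\circ$ is $\bigcup_n \bar\cA_n \subset \kappa[S^{1/p^\infty}]$. If $A_\infty$ were perfectoid, then $S^{1/p}$ would lie in $\bar\cA_n$ for some $n \ge 1$. Now $S^{1/p}$ lies in the fraction field of $\bar\cA_1$, and $\bar\cA_n$ is free over $\bar\cA_1$ with a basis containing $1$. Hence we would have
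\[ S^{1/p} \in \bar\cA_1 = \kappa\big[ S,\, S^{(p+1)/p^{k_0}} \big]. \]
Comparing exponents gives $j(p+1) = p^{k_0 - 1}$ for some integer $j$, which is impossible.

Finally, $A_\infty$ is the closure of $\varinjlim \cO(X_n)$ in $\cO(X_\infty)$, and by (2) and (3) these two rings differ. So $(*)$ fails, and by \cite[Proposition 2.26]{Sch13} so does Conjecture 2.24.
\end{proof}

\section{Conclusions}

For a perfectoid space complete over an affinoid base, being affinoid perfectoid can be checked on any wide cover. By contrast, the density of the functions of finite level in a tower cannot be checked on an arbitrary rational cover. The following questions are not answered by our results.
\begin{itemize}
\item[-] The cover in Theorem \ref{thm:tower} is not wide. We do not know whether density can be checked on wide covers. In particular Theorem \ref{thm:shimura} makes no claim about the density of the functions of finite level.
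\item[-] The monodromy group of our tower is not controlled by the construction. The statement $(*)$ may still hold for torsors under $p$-adic Lie groups.
\item[-] Our tower violates only the second half of $(*)$. For towers of finite covers, Theorem \ref{thm:main} proves the first half whenever the limit is affinoid perfectoid over the members of a wide cover. We do not know whether this hypothesis can be dropped.
\end{itemize}

\end{document}
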